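\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Hb}{\bar{H}}
\newcommand{\Rb}{\bar{R}}
\newcommand{\finer}{\preccurlyeq}
\newcommand{\coarser}{\succcurlyeq}

\title{Labelling, counting, and duality in the Moran model with recombination}
\author{Claude}
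\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multilocus Moran model with recombination is dual to a process of
splitting and coalescing partitions, with a duality function that describes
sampling without replacement. This was proved by \citet{EPB}. We obtain their
theorem from a single count. If one of $m$ individuals sampled from a
population of size $N$ is replaced by its parents, then every possible outcome
arises in exactly $N-m+1$ ways, because only the label of the replaced
individual is forgotten. This turns the forward generator directly into the
backward one. The proof needs no auxiliary process and no case distinctions,
and it applies to every recombination distribution.

\medskip\noindent
\textbf{Keywords:} Moran model with recombination, partitioning process,
sampling function, duality, double counting

\noindent
\textbf{MSC 2010 Subject classification:} 92D10, 60J28.
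\end{abstract}

\section{Introduction}\label{sec:intro}

In a finite population, recombination creates new combinations of letters,
while resampling removes variation. The \emph{Moran model with recombination}
describes the two forces together. There are $N$ haploid individuals, each a
sequence of letters at the \emph{sites} $S=\{1,\dotsc,n\}$. Every individual
dies at rate $1$ and is replaced at once. To build the replacement, one picks a
partition $\C$ of $S$ with probability $r_\C$ and copies each block of $\C$
from a parent. The parents are chosen uniformly and with replacement from the
population just before the death. In the \emph{single-crossover} case, $\C$ is
either $\{S\}$ or of the form $\{\{1,\dotsc,i\},\{i+1,\dotsc,n\}\}$.

The model has been studied in both directions of time. Forward in time,
\citet{BWK} followed the distribution of a sequence whose sites are read from
several individuals. Backward in time, Esser, Probst, and Baake
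(\citeyear{EPB}) traced the ancestry of these sites. This leads to the
\emph{partitioning process}, and their main result (Theorem~1) states that it
is dual to the population process.\footnote{Numbered statements and sections of
\citet{EPB} refer to arXiv:1502.05194.} They treat single crossovers. The
extension to general two-parent recombination is due to \citet{Esser}; see the
review by \citet{BB21}. The proof of \citet{EPB} brings both generators into a
common tensor-product form. It relies on a product formula for recombinators
and sampling functions (their Lemma~2) and on two identities for adding and
removing an individual (their Lemma~3), each derived by inclusion-exclusion.

There is also a genealogical explanation, known as \emph{sampling duality}: the
types in a sample can be read either from the sampled individuals or from their
ancestors. For exchangeable models without recombination, this idea goes back
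to \citet{Cannings} and \citet{Gladstien} and was formulated as a duality by
\citet{Moehle}. \citet{HM} derive such dualities by coarse-graining a labelled
model, and \citet{GOS} relate them to the propagation of exchangeability. For
the model at hand, the corresponding graphical picture is found in
\citet[Sect.~3.2]{EPB} and \citet[Sect.~1.1]{LMS}. To make a proof of it, one
constructs a labelled population process and its ancestral lines, checks that
both project to Markov chains with the required rates, and shows that the
ancestors form a uniform sample given their partition.

The purpose of this article is to give a proof that is simpler than either
route. We label the individuals of one fixed population, as
\citet[Sect.~5]{EPB} do in order to interpret their sampling function, and we
borrow from the genealogical picture the effect of a single birth on a sample.
What we add is the observation that one count then finishes the proof. It shows
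at the same time that the ancestral sample is uniform and that the backward
rates are the right ones. No labelled process, time reversal, or lumping
argument is needed, and neither is any identity for tensor products.

We proceed as follows. Sections~\ref{sec:prelim}--\ref{sec:partitioning}
contain only notation and the definitions of the two processes.
Section~\ref{sec:sampling} writes the sampling function as a sum over
labellings, and Section~\ref{sec:duality} proves the duality. In
Section~\ref{sec:examples}, we carry out the count for two and three sites.

\section{Preliminaries: Partitions and labellings}\label{sec:prelim}

\paragraph{Partitions.}
For $U\subseteq S$, let $\PP(U)$ be the set of partitions of $U$; the only
partition of $\varnothing$ is the empty one. We write $|\A|$ for the number of
blocks of $\A$, and $\A\finer\B$ (or $\B\coarser\A$) if $\A$ refines $\B$. The
finest and the coarsest partition of $S$ are $\zero$ and $\one$. The
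restriction $\A|_U$ consists of the nonempty sets $A\cap U$ with $A\in\A$. The
\emph{M\"obius function} $\mu$ of $\PP(S)$ \citep{Rota} is defined by
\begin{equation}\label{moebius}
 \sum_{\B:\ \A\finer\B\finer\C}\mu(\A,\B)=
 \begin{cases}1,&\A=\C,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Its values will play no role. Finally, set
$\PP_N:=\{\A\in\PP(S): |\A|\leqslant N\}$.

\paragraph{Labellings.}
Let $\LL:=\{1,\dotsc,N\}$. A \emph{labelling} of $U$ is a map
$\ell\colon U\to\LL$, and $[\ell]\in\PP(U)$ denotes the partition of $U$ into
the nonempty level sets of $\ell$. Thus $[\ell]\coarser\A$ means that $\ell$ is
constant on the blocks of $\A$, and there are $N^{|\A|}$ such labellings. The
equality $[\ell]=\A$ means that, in addition, different blocks have different
labels. There are $N!/(N-|\A|)!$ such labellings if $|\A|\leqslant N$, and none
otherwise.

\section{The Moran model}\label{sec:model}

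The type space is a product $\XX=\XX_1\times\dots\times\XX_n$ of finite sets. A
population is a counting measure on $\XX$ of total mass $N$, and $E$ is the
finite set of all populations. We write $\delta_x$ for the point measure on
$x$, and $x_U:=(x_i)_{i\in U}$. For $z\in E$ and $\A\in\PP(S)$, the
\emph{recombinator} \citep{BB03} is, in its non-normalised and normalised
versions,
\begin{equation}\label{recombinator}
 \big(\Rb_\A(z)\big)(x):=\prod_{A\in\A} z\big(\{y\in\XX: y_A=x_A\}\big),
 \qquad R_\A(z):=\frac{\Rb_\A(z)}{N^{|\A|}} .
\end{equation}
Throughout, $\{r_\C\}_{\C\in\PP(S)}$ is an arbitrary probability distribution.

\begin{definition}[Moran model with recombination]\label{def:moran}
The population process $\{Z_t\}_{t\geqslant0}$ is the Markov chain on $E$ with
generator
\begin{equation}\label{Lambda}
 (\varLambda f)(z)=\sum_{x,y\in\XX} z(y)\sum_{\C\in\PP(S)} r_\C\,
 \big(R_\C(z)\big)(x)\,\big(f(z+\delta_x-\delta_y)-f(z)\big),
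\end{equation}
where terms with $z(y)=0$ are omitted. It acts componentwise on measure-valued
functions $f$.
\end{definition}

\section{The partitioning process}\label{sec:partitioning}

Backward in time, a block $A_j$ of the current partition
$\A=\{A_1,\dotsc,A_m\}\in\PP_N$ stands for the sites carried by one ancestor.
When the birth of this ancestor is reached, $A_j$ splits into $\J\in\PP(A_j)$
with the \emph{marginal recombination probability}
\begin{equation}\label{marginal}
 r^{A_j}_\J:=\sum_{\C\in\PP(S):\ \C|_{A_j}=\J} r_\C .
\end{equation}
The fragments may then merge with each other or with the other blocks. We call
a partition $\B$ of $S$ \emph{admissible} for $(j,\J)$ if
\begin{equation}\label{admissible}
 \B|_{A_j}\coarser\J \quad\text{and}\quad
 \B|_{S\setminus A_j}=\A\setminus\{A_j\}.
\end{equation}
For $\B\in\PP_N$, put
\begin{equation}\label{vartheta}
 \vartheta_{j,\J;\A,\B}:=
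 \begin{cases}
 \dfrac{r^{A_j}_\J}{N^{|\J|}}\,\dfrac{(N-m+1)!}{(N-|\B|)!},
   &\text{if $\B$ is admissible for $(j,\J)$},\\[3mm]
 0,&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{definition}[Partitioning process]\label{def:part}
The partitioning process $\{\varSigma_t\}_{t\geqslant0}$ is the Markov chain on
$\PP_N$ with generator
\begin{equation}\label{Theta}
 (\varTheta g)(\A)=\sum_{j=1}^{m}\ \sum_{\J\in\PP(A_j)}\ \sum_{\B\in\PP_N}
 \vartheta_{j,\J;\A,\B}\,\big(g(\B)-g(\A)\big).
\end{equation}
\end{definition}

\begin{remark}
For single crossovers, $r^{A_j}_\J$ vanishes unless $\J$ is an interval
partition of $A_j$ with at most two parts. Then \eqref{Lambda} and
\eqref{Theta} are exactly the generators of \citet[Def.~1 and Sect.~4]{EPB}.
The condition $|\A|\leqslant N$ is also theirs. It is void for $n\leqslant N$,
and neither the rates nor the duality function below are defined without it.
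\end{remark}

\section{Recombinators and sampling functions}\label{sec:sampling}

As in \citet[Sect.~5]{EPB}, the \emph{sampling function} and its normalised
version are
\begin{equation}\label{H}
 \Hb_\A(z):=\sum_{\B:\ \B\coarser\A}\mu(\A,\B)\,\Rb_\B(z),
 \qquad H_\A(z):=\frac{(N-|\A|)!}{N!}\,\Hb_\A(z),
\end{equation}
the latter for $\A\in\PP_N$. A \emph{list} of $z\in E$ is any tuple
$\xi=(\xi^1,\dotsc,\xi^N)\in\XX^N$ with $\sum_k\delta_{\xi^k}=z$. For a
labelling $\ell$ of $S$, let
\[
 \xi(\ell):=\big(\xi^{\ell(1)}_1,\dotsc,\xi^{\ell(n)}_n\big)\in\XX
\]
be the sequence whose $i$th letter is read from individual $\ell(i)$. The
following interpretation of $\Rb$ and $\Hb$ is known
\citep[Sect.~5, Prop.~3]{EPB}. We prove it to keep the argument self-contained.

\begin{lemma}\label{lem:sampling}
For every $\A\in\PP(S)$, every $z\in E$, and every list $\xi$ of $z$,
\[
 \text{\upshape(A)}\quad
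 \Rb_\A(z)=\sum_{\ell:\ [\ell]\coarser\A}\delta_{\xi(\ell)},
 \qquad\qquad
 \text{\upshape(B)}\quad
 \Hb_\A(z)=\sum_{\ell:\ [\ell]=\A}\delta_{\xi(\ell)} .
\]
In particular, $H_\A(z)$ is a probability measure for $\A\in\PP_N$, and
$\Hb_\A(z)=0$ for $\A\notin\PP_N$.
\end{lemma}

\begin{proof}
The product in \eqref{recombinator} counts the ways of choosing, for every
block, an individual that agrees with $x$ on that block. This is (A). When (A)
is inserted into \eqref{H}, the term belonging to $\ell$ gets the coefficient
$\sum_{\B:\,\A\finer\B\finer[\ell]}\mu(\A,\B)$, so (B) follows from
\eqref{moebius}. The last statement follows from the number of terms in (B).
\end{proof}

\section{Duality}\label{sec:duality}

We now come to the theorem of \citet{EPB}, stated for an arbitrary
recombination distribution. For background on duality, see \citet{JK}.

\begin{theorem}\label{thm:duality}
The processes $\{Z_t\}_{t\geqslant0}$ and $\{\varSigma_t\}_{t\geqslant0}$ are
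dual with respect to $H$. That is, for all $z\in E$, $\A\in\PP_N$, and
$t\geqslant0$,
\begin{equation}\label{duality}
 \E\big[H_\A(Z_t)\mid Z_0=z\big]
 =\E\big[H_{\varSigma_t}(z)\mid\varSigma_0=\A\big].
\end{equation}
\end{theorem}

\begin{proof}
Fix $\A=\{A_1,\dotsc,A_m\}$, $z$, and a list $\xi$ of $z$.

\smallskip\noindent\emph{One birth.}
By Lemma~\ref{lem:sampling}\,(A), the generator \eqref{Lambda} reads
\[
 (\varLambda f)(z)=\sum_{k\in\LL}\ \sum_{\C\in\PP(S)}\frac{r_\C}{N^{|\C|}}
 \sum_{p:\ [p]\coarser\C}
 \big(f(z+\delta_{\xi(p)}-\delta_{\xi^k})-f(z)\big).
\]
Here $k$ is the individual that dies, and $p(i)$ is the parent that supplies
site $i$. Overwriting $\xi^k$ by $\xi(p)$ gives a list of the new population.
Take $f=\Hb_\A$ and apply Lemma~\ref{lem:sampling}\,(B) to the old and the new
list. The term belonging to $\ell$ is unaffected unless $k$ is the label that
$\ell$ gives to some block $A_j$. In that case, $\xi(\ell)$ turns into
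$\xi(\ell_q)$, where $q:=p|_{A_j}$ and
\[
 \ell_q:=q \ \text{ on } A_j,\qquad \ell_q:=\ell \ \text{ on } S\setminus A_j .
\]
Averaging over $p$ means giving independent uniform labels to the blocks of
$\C$. For $q$, this means doing the same for the blocks of $\J=\C|_{A_j}$. With
\eqref{marginal} and $\sum_\C r_\C=1$, we thus get
\begin{equation}\label{onebirth}
 (\varLambda\Hb_\A)(z)=\sum_{j=1}^m\ \sum_{\J\in\PP(A_j)}
 \frac{r^{A_j}_\J}{N^{|\J|}}
 \sum_{\substack{\ell:\ [\ell]=\A\\ q:\ [q]\coarser\J}}\delta_{\xi(\ell_q)}
 \;-\;m\,\Hb_\A(z).
\end{equation}

\noindent\emph{The count.}
Fix $j$ and $\J$. How many pairs $(\ell,q)$ in the inner sum have $\ell_q$
equal to a given labelling $\ell'$ of $S$? We must have $q=\ell'$ on $A_j$ and
$\ell=\ell'$ off $A_j$, which is possible precisely if $[\ell']$ is admissible
in the sense of \eqref{admissible}. It then remains to choose the label of
$A_j$ under $\ell$, and this can be any label except the $m-1$ used off $A_j$.
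So there are $N-m+1$ pairs, and Lemma~\ref{lem:sampling}\,(B) gives
\begin{equation}\label{count}
 \sum_{\substack{\ell:\ [\ell]=\A\\ q:\ [q]\coarser\J}}\delta_{\xi(\ell_q)}
 =(N-m+1)\sum_{\substack{\B\in\PP_N\\ \text{admissible for }(j,\J)}}\Hb_\B(z).
\end{equation}

\noindent\emph{Normalisation.}
Insert \eqref{count} into \eqref{onebirth}, multiply by $(N-m)!/N!$, and write
$\Hb_\B=\frac{N!}{(N-|\B|)!}H_\B$. The resulting coefficients are those of
\eqref{vartheta}:
\begin{equation}\label{generators}
 (\varLambda H_\A)(z)=\sum_{j,\J,\B}\vartheta_{j,\J;\A,\B}\,H_\B(z)-m\,H_\A(z).
\end{equation}
All values of $H$ are probability measures, and $\varLambda$ annihilates
constants. Taking total masses in \eqref{generators} therefore yields
$\sum_{j,\J,\B}\vartheta_{j,\J;\A,\B}=m$. Hence the right-hand side of
\eqref{generators} is $\varTheta$ applied to $\B\mapsto H_\B(z)$ and evaluated
at $\A$. If $H$ is regarded as a matrix with rows $z$ and columns $\A$, this
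says $\varLambda H=H\varTheta^T$. Iterating and summing the exponential series
gives $\mathrm{e}^{t\varLambda}H=H(\mathrm{e}^{t\varTheta})^T$, which is
\eqref{duality}.
\end{proof}

\begin{remark}
The multiplicity in \eqref{count} is the same for all admissible labellings.
This is why the ancestors are again a uniform sample without replacement, given
their partition. Its value, $N-m+1$, is what turns $(N-m)!$ into the factor
$(N-m+1)!$ of \eqref{vartheta}. The different combinations of splitting and
coalescence never have to be told apart.
\end{remark}

Since $\frac{\mathrm d}{\mathrm dt}\E[f(Z_t)]=\E[(\varLambda f)(Z_t)]$, the
identity $\varLambda H=H\varTheta^T$ also gives the closed system of
\citet[Cor.~2]{EPB}.

\begin{coro}\label{cor:ode}
For all $\A\in\PP_N$ and any initial distribution,
\[
 \frac{\mathrm d}{\mathrm dt}\,\E\big[H_\A(Z_t)\big]
 =\sum_{\B\in\PP_N}\varTheta_{\A\B}\,\E\big[H_\B(Z_t)\big].
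\]
\end{coro}

\section{Examples}\label{sec:examples}

We illustrate \eqref{onebirth} and \eqref{count} with two small cases, omitting
the argument $z$.

\paragraph{Two sites.}
Let $n=2\leqslant N$ and $r:=r_\zero$. For $\A=\one$, the multiplicity is $N$.
Only $\one$ is admissible if the block stays intact, and both partitions are
admissible if it splits. For $\A=\zero$, the multiplicity is $N-1$, and both
partitions are admissible for either block. Thus
\[
 \varLambda\Hb_\one=(1-r)\Hb_\one+\frac rN\big(\Hb_\one+\Hb_\zero\big)-\Hb_\one,
 \qquad
 \varLambda\Hb_\zero=2\,\frac{N-1}{N}\big(\Hb_\one+\Hb_\zero\big)-2\Hb_\zero .
\]
With $\Hb_\one=NH_\one$ and $\Hb_\zero=N(N-1)H_\zero$, this becomes
\[
 \varLambda H_\one=r\,\frac{N-1}{N}\,(H_\zero-H_\one),\qquad
 \varLambda H_\zero=\frac2N\,(H_\one-H_\zero).
\]
So $\E[(H_\one-H_\zero)(Z_t)]$, which is proportional to the expected linkage
disequilibrium, decays at the known rate $(2+r(N-1))/N$.

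\paragraph{Three sites.}
Let $n=3\leqslant N$, $\A=\{\{1\},\{2,3\}\}$, and
$r_2:=r^{\{2,3\}}_{\{\{2\},\{3\}\}}$. The multiplicity is $N-1$. If the
affected block stays intact, then $\A$ and $\one$ are admissible. If $\{2,3\}$
splits, then all five partitions are. Thus
\[
 \varLambda\Hb_\A=(2-r_2)\,\frac{N-1}{N}\big(\Hb_\one+\Hb_\A\big)
 +r_2\,\frac{N-1}{N^2}\sum_{\B\in\PP(S)}\Hb_\B-2\Hb_\A .
\]
After normalisation, the rate from $\A$ to $\one$ is $2/N-r_2(N-1)/N^2$. The
rate to each of the other two partitions with two blocks is $r_2(N-1)/N^2$, and
the rate to $\zero$ is $r_2(N-1)(N-2)/N^2$. This agrees with the second row of
the three-site generator in \citet[Sect.~7]{EPB}.

\section{Conclusion}

The duality between the Moran model with recombination and the partitioning
process reduces to the counting identity \eqref{count}. The M\"obius function
enters only once, to identify the original definition of $H$ with sampling
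without replacement. The linear order of the sites and the number of parents do
not enter at all, so the same proof covers single crossovers, multiple
crossovers, and any number of parents, for every finite population size.

\end{document}
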